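\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\lc}{\mathcal L}
\newcommand{\pp}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[A short proof of sharp large deviations]
{A short proof of sharp large deviations for some hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petkov and Stoyanov found the rate of large deviations into rapidly shrinking intervals for the Poincar\'e map of a Markov family of an Axiom A flow. We give a short proof of their theorem. The bound on twisted Ruelle operators comes from a variance identity, without Dolgopyat operators, invariant cones or smoothing. Two examples show that two quantifiers in the original formulation must be read in the way the original proof uses them.
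\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

For a hyperbolic map with a Gibbs measure, the Birkhoff averages $\Psi^n/n$ of a H\"older function converge almost everywhere to its mean. The probability that they lie near another value $p$ decays roughly like $e^{-nJ(p)}$, where $J$ is the \emph{rate function} (\cite{Ki}, \cite{Y}). One may ask how small the neighbourhood of $p$ can be. Pollicott and Sharp \cite{PoS} showed that, under a Diophantine condition, it can shrink at a suitable polynomial speed. Petkov and Stoyanov \cite{PS} reached all sub-exponential speeds, and small exponential ones, for Poincar\'e maps of certain flows. Our purpose is to prove their theorem simply.

Let $\varphi_t$ be a $C^2$ flow on a Riemannian manifold, with a basic set $\Lambda$. We work under the hypotheses of \cite{PS}; the terms are explained in Section 2.

\medskip
\noindent\textbf{Standing Assumptions.}
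\begin{itemize}
\item[(A)] \emph{The flow is mixing on $\Lambda$, it satisfies} (LNIC), $(R_1)$, $(R_2)$, \emph{and its local stable holonomies are uniformly Lipschitz.}
\item[(B)] \emph{A Markov family of rectangles $R_i=[U_i,S_i]$ is fixed, and its transition matrix is irreducible. We write $\pp$ for the Poincar\'e map of $R=\bigcup R_i$ and $\tau$ for the return time.}
\item[(C)] \emph{$F:\Lambda\to\R$ is H\"older and $G:\Lambda\to\R$ is Lipschitz. For $x\in U_i$ and $0\le t\le\tau(x)$, the value $G(\varphi_t[x,y])$ does not depend on $y\in S_i$.}
\end{itemize}

\medskip
For $x\in R$ put
\[
\Phi(x)=\int_0^{\tau(x)}F(\varphi_tx)\,dt,\qquad
\Psi(x)=\int_0^{\tau(x)}G(\varphi_tx)\,dt .
\]
A superscript $n$ on such a function denotes its Birkhoff sum, so that $\Psi^n(x)=\int_0^{\tau^n(x)}G(\varphi_tx)\,dt$. Let $m$ be the equilibrium state of $\Phi$, and let $\II_0$ be the interval of the means of $\Psi$ over all invariant probability measures. With $\Pr$ denoting pressure, set
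\[
P(\xi)=\Pr(\Phi+\xi\Psi)-\Pr(\Phi),\qquad
J(p)=\sup_{\xi\in\R}\,\bigl(\xi p-P(\xi)\bigr),\quad p\in\II_0 .
\]

\begin{thm}[Petkov--Stoyanov]
There is $\mu_0>0$ such that the following holds whenever $G>0$ and $\Lip(G)\le\mu_0\min G$. For every $F$ and every compact set $I\subset\Int\II_0$ there is $\rho\in(0,1)$ such that, if $0<\delta_n\to0$ and
\[
\lim_{n\to\infty}\frac{\log\delta_n}{n}=-\alpha_0,\qquad
0\le\alpha_0\le-\frac{\log\rho}{2},
\]
then for all $p\in I$
\begin{equation}\label{main}
\lim_{n\to\infty}\frac1n\log m\Bigl\{x\in R:\frac{\Psi^n(x)}{n}\in(p-\delta_n,p+\delta_n)\Bigr\}=-J(p)-\alpha_0 .
\end{equation}
In particular, when $\alpha_0=0$ the limit equals $-J(p)$ for every $p\in\Int\II_0$.
\end{thm}

\subsection{On the statement and its proof}

\subsubsection{Remarks on the statement}
(a) In \cite{PS} the function $\Psi$ is also assumed to be non-lattice, and $\delta_n$ to be decreasing. We need neither assumption.

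(b) The statement in \cite{PS} has one constant $\rho(F,G)$ for all $p$. Its proof takes $\rho$ from \cite[Corollary 1]{PS}, which requires a bound on the tilting parameter $\xi$, so it gives one $\rho$ for each compact $I$, as above. No more is true: Example 1 in Section 6 disproves the uniform statement.

(c) In the wording of (LNIC) in \cite{PS} and \cite{St}, one letter $\ep$ bounds both $d(z_0,\hat z)$ and $d(\hat z,\tilde z)$. We take these radii to be independent. The original proof needs the same reading to obtain the nested open sets of \cite[Lemma 5]{PS}, and Example 2 shows that the theorem is false without it.

\subsubsection{Remarks on the method}
As in \cite{PoS} and \cite{PS}, Fourier inversion reduces Theorem 1 to a bound on twisted Ruelle operators, which is the hard part. In \cite{PS} this bound is obtained by constructing special inverse branches for $\Psi$, repeating Stoyanov's version \cite[Section 5]{St} of Dolgopyat's method \cite{D}, and approximating H\"older potentials by Lipschitz ones. The sequel \cite{PS2} rests on estimates of the same kind. The recent work of Chishti \cite{Ch} on Gibbs measures also uses Dolgopyat's cones and damping operators.

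We show instead that one explicit functional is contracted by a fixed power of the twisted operator. The loss of squared $L^2$ norm under this power is a variance. Two random futures joined to two random pasts give four phases which cannot all be aligned, and this bounds the variance from below. Since we average over all pairs of inverse branches, the bound does not deteriorate as the power grows, whereas the error term tends to zero.

Several ideas are borrowed. The use of $L^2$ contraction at scale $1/|u|$, where $u$ is the frequency, is Dolgopyat's. The closest arguments we know are the four-phase argument of Dyatlov and Jin \cite{DJ} and the random hexagons used by Dolgopyat and Sarig \cite{DS} for Markov chains. Wu \cite{W} exploits four corners in a much longer argument for flows without regular holonomies. Integrated oscillation norms go back to Keller \cite{Ke}, and we combine two inequalities through a weighted norm as Hairer and Mattingly do \cite{HM}. Lemma 1 and the idea of measuring distance by diameters of cylinders are due to Stoyanov, and Lemma 2 reworks his argument with nested cylinders and finitely many directions \cite[Sections 3--5]{St}. We prove both lemmas, and quote only standard facts on symbolic coding and on the leading eigenvalue of a Ruelle operator.

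\section{Preliminaries}

The letters $K$ and $c$ denote positive constants which may change from line to line.

\subsection{Hyperbolic flows on basic sets}

A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set without fixed points, other than a single closed orbit. The local unstable manifold $W^u_\ep(z)$ consists of the points $y$ for which $d(\varphi_ty,\varphi_tz)$ is at most $\ep$ for $t\le0$ and tends to $0$ as $t\to-\infty$. Its tangent space is $E^u(z)$ and its exponential map is $\exp^u_z$. Reversing time defines $W^s_\ep(z)$.

For nearby $x,y\in\Lambda$ there are a unique point $[x,y]\in\Lambda$ on the local stable manifold of $x$ and a unique small time $\Delta(x,y)$ such that $\varphi_{\Delta(x,y)}[x,y]$ lies on the local unstable manifold of $y$. The \emph{stable holonomies} in (A) are the maps $x\mapsto[x,y]$ and $x\mapsto\varphi_{\Delta(x,y)}[x,y]$, restricted to the points of $\Lambda$ in a local unstable manifold.

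A unit vector $\eta\in E^u(z)$ is \emph{tangent to $\Lambda$} if $\eta$ or $-\eta$ is a limit of vectors $v_k/\|v_k\|$ with $v_k\to0$ and $\exp_z^uv_k\in\Lambda$. The local non-integrability condition is the following.

\medskip
\noindent(LNIC) \emph{There are $z_0\in\Lambda$, $\ep_0>0$ and $\theta_0\in(0,1)$ with this property. Given $\hat z\in\Lambda\cap W^u_{\ep_0}(z_0)$, a unit vector $\eta$ tangent to $\Lambda$ at $\hat z$, and $\ep\in(0,\ep_0]$, one can find $\tilde z\in\Lambda\cap W^u_\ep(\hat z)$, $y_1,y_2\in\Lambda\cap W^s_\ep(\tilde z)$ and $\delta,\ep'>0$ such that
\[
\bigl|\Delta(\exp^u_zv,[z,y_1])-\Delta(\exp^u_zv,[z,y_2])\bigr|\ge\delta\|v\|
\]
whenever $z\in\Lambda\cap W^u_{\ep'}(\tilde z)$, $0<\|v\|\le\ep'$, $\exp_z^uv\in\Lambda$ and $\langle v/\|v\|,\eta_z\rangle\ge\theta_0$. Here $\eta_z$ is obtained from $\eta$ by parallel transport along the geodesic of the leaf from $\hat z$ to $z$.}

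\medskip
For $T>0$ let $B_T(z,\ep)=\varphi_{-T}\bigl(\Lambda\cap W^u_\ep(\varphi_Tz)\bigr)$. The two distortion conditions are required to hold uniformly in $z\in\Lambda$ and $T>0$.

\medskip
\noindent$(R_1)$ \emph{If $0<\delta\le\ep\le\ep_0$, then $\diam B_T(z,\ep)\le K(\delta,\ep)\diam B_T(z,\delta)$.}

\noindent$(R_2)$ \emph{If $0<\ep\le\ep_0$, then $\diam B_T(z,\delta)/\diam B_T(z,\ep)\to0$ as $\delta\to0$.}

\subsection{Coding and cylinders}

We recall the coding by a Markov family (\cite{B}, \cite{PP}). The sets $U_i$ and $S_i$ are closures of relatively open pieces of $\Lambda$ in an unstable and a stable manifold. Let $(\Sigma,\sigma)$ be the one-sided shift defined by the transition matrix. All words and concatenations below are understood to be admissible.

A two-sided sequence is a pair $(a,x)$ consisting of a \emph{past} $a=\cdots a_{-2}a_{-1}$ and a \emph{future} $x=x_0x_1\cdots\in\Sigma$. It codes a point $\pi(a,x)=[\bar x,y]\in R_{x_0}$. Here $\bar x\in U_{x_0}$ depends only on $x$, and $y\in S_{x_0}$ only on $a$ and $x_0$; all points of $U_{x_0}$ and $S_{x_0}$ occur. The map $\pi$ is H\"older and intertwines the shift with $\pp$ away from the boundaries of the rectangles, which are null for all Gibbs measures. As usual, we regard $\tau,\Phi,\Psi$ as H\"older functions of sequences, and take pressure and invariant measures in this model. The function $\tau>0$ depends only on the future, and by (C) so does $\Psi$.

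For $x_0=x_0'$ write $d(x,x')=d(\bar x,\bar x')$. If $w$ is a word of length $n$, the map $\bar x\mapsto\overline{wx}$ is one holonomy followed by the backward flow for a time comparable to $n$. So (A) gives constants $0<\theta_1<\theta<1$ with
\begin{equation}\label{contr}
K^{-1}\theta_1^n\,d(x,x')\le d(wx,wx')\le K\theta^n\,d(x,x').
\end{equation}
Let $|\psi|_{\Lip}$ be the least $L$ such that $|\psi(x)-\psi(x')|\le L\,d(x,x')$ whenever $x,x'$ share their first two letters. Another standard consequence of (A) is that $|\tau|_{\Lip}<\infty$; see \cite[Section 1.1]{St}.

A \emph{cylinder} $C$ of length $n\ge1$ is the set of $x\in\Sigma$ beginning with a given word of length $n$. By $\diam C$ we mean the diameter of $\bar C=\{\bar x:x\in C\}$. Each $U_i$ has positive diameter, so \eqref{contr} yields
\begin{equation}\label{size}
K^{-1}\theta_1^n\le\diam C\le K\theta^n .
\end{equation}

\begin{lem}
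{\rm(a)} If $C^-$ is obtained from a cylinder $C$ of length at least $2$ by deleting the last letter, then $\diam C^-\le K\diam C$.

{\rm(b)} There are numbers $\lambda_q\to0$ such that $\diam C'\le\lambda_q\diam C$ whenever $C'$ is obtained from $C$ by appending $q$ letters.
\end{lem}

\begin{proof}
By \eqref{size} we may assume that the length $n+1$ of $C$ is large. For $x\in C$, the map $\varphi_{\tau^n(x)}$ sends $\bar C$ onto a holonomy image of $U_{x_n}$, which has bounded size. Choose $x$ so that $\sigma^nx$ codes a fixed interior point of $U_{x_n}$. This image then contains all points of $\Lambda$ in an unstable ball of fixed radius about $\varphi_{\tau^n(x)}\bar x$. Put $T=\tau^n(x)-T_0$. For a large constant $T_0$ and then a small constant $\delta$, we obtain
\[
B_T(\bar x,\delta)\subset\bar C\subset\overline{C^-}\subset B_T(\bar x,\ep_0/2).
\]
By $(R_1)$, $\diam B_T(\bar x,\ep_0)\le K\diam C$, which proves (a). For $z\in\overline{C'}$ we have $\overline{C'}\subset B_T(z,K\theta^q)$ and $B_T(z,\ep_0/2)\subset B_T(\bar x,\ep_0)$. So (b) follows from $(R_2)$ at $z$.
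\end{proof}

\section{Ruelle operators}

\subsection{Topological pressure and the rate function}

We use the Ruelle--Perron--Frobenius theorem and its perturbation theory \cite[Chapters 2--4]{PP}. If the transition matrix has period $\ell>1$, the facts quoted in this section follow by applying that theory to $\sigma^\ell$ on each cyclic class.

For a H\"older function $f$ on $\Sigma$ let $\lc_fh(x)=\sum_{\sigma y=x}e^{f(y)}h(y)$. A real $f$ is \emph{normalized} if $\lc_f1=1$. Its equilibrium state $\mu$ then satisfies $\lc_f^*\mu=\mu$, so $\lc_f$ has norm one on $L^2(\mu)$. The Gibbs property gives
\begin{equation}\label{gibbs}
\mu(C)\ge K^{-n},\qquad \mu(C')\ge K^{-q}\mu(C)
\end{equation}
for cylinders $C'\subset C$ of lengths $n+q$ and $n$. The constant is uniform for $f$ in a bounded subset of a H\"older space.

By Sinai's lemma \cite[Proposition 1.2]{PP}, after adding a coboundary and a constant we may assume that $\Phi$ is a normalized function on $\Sigma$. This changes neither $m$ nor $P$. The operator $\lc_{\Phi+\xi\Psi}$ has a positive eigenfunction $h_\xi$ with eigenvalue $e^{P(\xi)}$, depending continuously on $\xi$ in H\"older norm. The function
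\begin{equation}\label{tilt}
f_\xi=\Phi+\xi\Psi-P(\xi)+\log h_\xi-\log h_\xi\circ\sigma
\end{equation}
is normalized, and $P'(\xi)$ is the mean of $\Psi$ for its equilibrium state.

The variational principle gives $P(\xi)-\xi p\ge|\xi|\dist(p,\partial\II_0)-K$ for $p\in\II_0$. Hence $0\le J\le K$ on $\II_0$, and for $p\in\Int\II_0$ there is $\xi_p$ with
\begin{equation}\label{legendre}
J(p)=\xi_pp-P(\xi_p),\qquad P'(\xi_p)=p,\qquad
|\xi_p|\le K/\dist(p,\partial\II_0).
\end{equation}

\subsection{Twisted operators}

Let $f$ be normalized, and let $\psi$ be a real H\"older function with $\int\psi\,d\mu=0$ which is not a coboundary. For small $u$ the leading eigenvalue of $\lc_{f+iu\psi}$ is $1-s^2u^2/2+O(|u|^3)$ with $s>0$. The spectral proof of the central limit theorem (\cite{GH}, \cite[Chapter 4]{PP}) gives, for some $u_0>0$ and each $t\in\R$,
\begin{equation}\label{clt}
\|\lc^n_{f+iu\psi}1\|_\infty\le Ke^{-cnu^2}\quad(|u|\le u_0),\qquad
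\|\lc^n_{f+it\psi/\sqrt n}1-e^{-s^2t^2/2}\|_\infty\to0 .
\end{equation}
All other frequencies are covered by the next theorem, proved in Section 5. It is weaker than the operator norm estimate of \cite[Theorem 2]{PS}, but it is all that Theorem 1 requires.

\begin{thm}
There is $\mu_0>0$, depending only on the flow and the Markov family, with the following property. Let $G>0$ satisfy $\Lip(G)\le\mu_0\min G$, let $f$ be normalized, and let $u_0>0$. Then there are $K,B,c>0$ such that
\[
\|\lc^n_{f+iu\Psi}1\|_\infty\le K|u|^Be^{-cn}\qquad(|u|\ge u_0,\ n\ge1).
\]
These constants are uniform for $f$ in a bounded subset of a H\"older space.
\end{thm}

\section{Proof of Theorem 1}

By \eqref{legendre}, the functions $f_{\xi_p}$ with $p\in I$ are bounded in H\"older norm. Take $B$ and $c$ from Theorem 2 for this family and $u_0=1$, and set $\rho=e^{-c/(B+1)}$.

Fix $p\in I$ and put $f=f_{\xi_p}$, $\psi=\Psi-p$. Then $\psi$ has mean zero for the equilibrium state of $f$. It is not a coboundary, because $\II_0$ is not a point. Define probability measures $\nu_n$ on $\R$ by
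\[
\nu_n(E)=\int\lc_f^n(\mathbf 1_E\circ\psi^n)\,dm .
\]
Their characteristic functions are $\phi_n(u)=\int\lc^n_{f+iu\psi}1\,dm$. By \eqref{tilt} and \eqref{legendre}, $\Phi^n=f^n-\xi_p\psi^n-nJ(p)+O(1)$. Since $\lc_\Phi^*m=m$, it follows that
\begin{equation}\label{change}
m\{|\psi^n|<n\delta_n\}=e^{-nJ(p)+O(1+n\delta_n)}\,\nu_n\bigl((-n\delta_n,n\delta_n)\bigr).
\end{equation}

Let $\ep_n=\min(1,n\delta_n)$, so that $\ep_n=e^{-\alpha_0n+o(n)}$. For $\chi\in C_0^\infty(\R)$, Fourier inversion gives
\[
\frac{\sqrt n}{\ep_n}\int\chi(t/\ep_n)\,d\nu_n(t)
=\frac{\sqrt n}{2\pi}\int\hat\chi(\ep_nu)\,\phi_n(u)\,du .
\]
Theorem 2 applies to $\phi_n$, since $\lc_{f+iu\psi}=e^{-iup}\lc_{f+iu\Psi}$. So the range $|u|\ge1$ contributes $O(\sqrt n\,e^{-cn}\ep_n^{-B-1})$. This tends to zero, because $(B+1)\alpha_0\le c/2$.

For $|u|\le1$ we have $|\phi_n(u)|\le K'e^{-c'nu^2}$, by \eqref{clt} and by Theorem 2 with the $u_0$ of \eqref{clt}. Substitute $u=t/\sqrt n$. By dominated convergence, the contribution of this range tends to $(s\sqrt{2\pi})^{-1}\int\chi$.

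Taking nonzero $\chi\ge0$ below and above $\mathbf 1_{(-1,1)}$, we see that $\nu_n((-\ep_n,\ep_n))$ is comparable to $\ep_n/\sqrt n$ for large $n$. Either $n\delta_n=\ep_n$ or $n\delta_n>\ep_n=1$, and in both cases
\[
K^{-1}\ep_n/\sqrt n\le\nu_n\bigl((-n\delta_n,n\delta_n)\bigr)\le K\ep_n .
\]
Together with \eqref{change}, this proves \eqref{main}. \qed

\section{Proof of Theorem 2}

\subsection{Temporal functions}

Let $a,b$ be pasts or finite words, and write $a^{(j)}$ for the last $j$ letters of $a$. For $x_0=x_0'$ and $|\psi|_{\Lip}<\infty$ define
\[
t^\psi_a(x,x')=\sum_{j=1}^{|a|}\bigl(\psi(a^{(j)}x)-\psi(a^{(j)}x')\bigr),
\qquad \Delta^\psi_{a,b}=t^\psi_a-t^\psi_b .
\]
These functions are linear in $\psi$, and they are additive: $t_a^\psi(x,x'')=t_a^\psi(x,x')+t_a^\psi(x',x'')$. By \eqref{contr},
\begin{equation}\label{term}
|\psi(a^{(j)}x)-\psi(a^{(j)}x')|\le K|\psi|_{\Lip}\,\theta^j\,d(x,x').
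\end{equation}

For $\psi=\tau$ and pasts $a,b$ we recover the temporal distance. Let $x'$ be close to $x$. The point $\varphi_{t^\tau_a(x,x')}\pi(a,x')$ lies on the local unstable manifold of $\pi(a,x)$, as one sees by flowing both back for time $\tau^j(a^{(j)}x)$ and letting $j\to\infty$. The same holds for $b$, and $\pi(a,x')$, $\pi(b,x')$ lie on one stable manifold. Therefore
\begin{equation}\label{temporal}
\Delta\bigl(\varphi_{t^\tau_a(x,x')}\pi(a,x'),\,\pi(b,x)\bigr)=\Delta^\tau_{b,a}(x,x').
\end{equation}

Let $\omega(C)$ be the maximum of $|\Delta^\tau_{a,b}(x,x')|$ over $x,x'\in C$ and all pasts $a,b$.

\begin{lem}
There is $c_0>0$ such that $\omega(C)\ge c_0\diam C$ for every cylinder $C$.
\end{lem}

\begin{proof}
Fix a small $\ep_1>0$. Call $z\in\Lambda$ \emph{flat} if there are points $z_k=\exp^u_zv_k\in\Lambda$ with $0\ne v_k\to0$ such that
\[
\Delta(z_k,y)=o(\|v_k\|)\quad\text{for every }y\in\Lambda\cap W^s_{\ep_1}(z).
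\]
Let $W$ be the part of $\Lambda$ in a small open unstable disc about $z_0$. We show that flat points are not dense in $W$, and that they would be if the lemma failed.

\emph{Step 1.} Suppose that they are dense. For each flat $z\in W$ pass to a subsequence along which $v_k/\|v_k\|$ converges. The limit $\eta(z)$ is tangent to $\Lambda$. Identify the tangent spaces of the disc by a continuous orthonormal frame. Cut the unit sphere into finitely many pieces of diameter less than $(1-\theta_0)/2$, and sort the flat points by the piece containing $\eta(z)$. One class is dense in a nonempty open set $W'\subset W$.

Apply (LNIC) at a point $\hat z\in W'$ of this class, with $\eta=\eta(\hat z)$. If $\ep$ is small, then $\tilde z\in W'$. So there is a point $z$ of the same class as near to $\tilde z$ as we wish, and for small $\ep$ it satisfies $\langle\eta(z),\eta_z\rangle>\theta_0$ and $[z,y_1],[z,y_2]\in W^s_{\ep_1}(z)$. The inequality in (LNIC) then holds for its vectors $v_k$ with $k$ large. This contradicts the flatness of $z$.

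\emph{Step 2.} Suppose that the lemma fails. Then $\omega(C)/\diam C$ is arbitrarily small on cylinders $C$ with some fixed first letter. For a fixed word $w$ we have $\omega(wC)\le\omega(C)$, because $\Delta^\tau_{a,b}(wx,wx')=\Delta^\tau_{aw,bw}(x,x')$. Also $\diam wC\ge c(w)\diam C$ by \eqref{contr}. By irreducibility, every cylinder therefore contains longer cylinders on which the ratio is arbitrarily small.

Choose nested cylinders $C_k$ of increasing length with ratios tending to zero. Let $x$ be their common point, and take $x^k\in C_k$ with $d(x,x^k)\ge\frac12\diam C_k$. Then $0<d(x,x^k)\to0$, and
\begin{equation}\label{flat}
\Delta^\tau_{b,a}(x,x^k)=o\bigl(d(x,x^k)\bigr)\quad\text{for all pasts }a,b .
\end{equation}

The set $S=[\bar x,S_{x_0}]$ contains $\Lambda\cap W^s_{2\delta}(\zeta)$ for some $\zeta\in S$ and $\delta>0$. Any nonempty open $W'\subset W$ contains a point with dense forward orbit, and this orbit passes close to $\zeta$ at arbitrarily late times. By the local product structure there are arbitrarily large $T$ and points $z\in W'$ with $\varphi_Tz\in W^s_\delta(\zeta)$. For $T$ large, $\varphi_T$ maps $\Lambda\cap W^s_{\ep_1}(z)$ into $S$.

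Fix such $T$ and $z$. Write $\varphi_Tz=\pi(a,x)$, and put
\[
z_k=\varphi_{t_a^\tau(x,x^k)-T}\,\pi(a,x^k).
\]
These points lie on the unstable manifold of $z$. Since holonomies are bi-Lipschitz, $d(z,z_k)$ is comparable to $d(x,x^k)$. If $y\in\Lambda\cap W^s_{\ep_1}(z)$, then $\varphi_Ty=\pi(b,x)$ for some past $b$. By \eqref{temporal} and the invariance of $\Delta$ under the flow, $\Delta(z_k,y)=\Delta^\tau_{b,a}(x,x^k)$ for large $k$. So $z$ is flat by \eqref{flat}. As $W'$ was arbitrary, this contradicts Step 1.
\end{proof}

\begin{cor}
There is $\mu_0>0$ such that, if $A=\min G>0$ and $\Lip(G)\le\mu_0A$, then for every cylinder $C$ and every $x\in C$ there are $x^*\in C$ and pasts $a^*,b^*$ with
\[
|\Delta^\Psi_{a^*,b^*}(x,x^*)|\ge\tfrac14c_0A\diam C .
\]
\end{cor}

\begin{proof}
Lemma 2 and additivity give $x^*,a^*,b^*$ with $|\Delta^\tau_{a^*,b^*}(x,x^*)|\ge\frac12c_0\diam C$. Now
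\[
(\Psi-A\tau)(x)=\int_0^{\tau(x)}(G-A)(\varphi_t\bar x)\,dt,\qquad
0\le G-A\le\Lip(G)\diam\Lambda,
\]
so $|\Psi-A\tau|_{\Lip}\le K\Lip(G)$. By \eqref{term}, $|\Delta^\Psi_{a,b}-A\Delta^\tau_{a,b}|\le K_1\Lip(G)\diam C$ on $C\times C$, with $K_1$ independent of $G$. Take $\mu_0=c_0/(4K_1)$.
\end{proof}

\subsection{Estimates for the twisted operators}

Let $G,f,u_0$ be as in Theorem 2, with $\mu_0$ from Corollary 1, and let $|u|\ge u_0$. Write $\mu$ for the equilibrium state of $f$ and $\|\cdot\|$ for the norm of $L^2(\mu)$. We study $\lc^N_{f+iu\Psi}$ for a large integer $N$. \emph{Until $N$ is chosen at the end, the constants $K,c$ depend neither on $N$ nor on $u$.} They depend on $f$ only through a H\"older exponent and a bound for the H\"older norm.

By \eqref{term} there is $K_0$ with $|t_a^\Psi(x,x')|\le K_0\,d(x,x')$ for all $a$. Put $r=1/(K_0|u|)$, and let $C(x)$ be the shortest cylinder containing $x$ whose diameter is at most $r$. These cylinders partition $\Sigma$. Since $r\le1/(K_0u_0)$, Lemma 1(a), \eqref{size} and \eqref{gibbs} give, for some $B>0$,
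\begin{equation}\label{atoms}
cr\le\diam C(x)\le r,\qquad \mu(C(x))\ge c|u|^{-2B}.
\end{equation}

Choose $\beta\in(0,1]$ such that $f$ varies by at most $K\theta_1^{\beta n}$ on cylinders of length $n$. For $x\ne x'$ with $x_0=x_0'$ set
\[
D(x,x')=(\diam C/r)^\beta,
\]
where $C$ is the longest cylinder containing both points. Thus $x'\in C(x)$ exactly when $D(x,x')\le1$. By \eqref{contr}, every word $w$ of length $N$ satisfies
\[
D(wx,wx')\le\kappa D(x,x'),\qquad \kappa=(K\theta^N)^\beta .
\]
We take $N$ so large that $\kappa\le1$.

The weights $p_w(x)=e^{f^N(wx)}$, $|w|=N$, sum to one. For $x'\in C(x)$, both $|f^N(wx)-f^N(wx')|$ and $|u\,t_w^\Psi(x,x')|$ are at most $KD(x,x')$, by \eqref{size} and the choice of $r$. Hence
\begin{equation}\label{weights}
\begin{gathered}
K^{-1}p_w(x)\le p_w(x')\le Kp_w(x),\\
\bigl|p_w(x)e^{iu\Psi^N(wx)}-p_w(x')e^{iu\Psi^N(wx')}\bigr|\le KD(x,x')\,p_w(x).
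\end{gathered}
\end{equation}

For a continuous function $h$ define
\[
Vh(x)=\sup_{x'\in C(x)\setminus\{x\}}\frac{|h(x)-h(x')|}{D(x,x')},\qquad
Q(h)=\|h\|^2+\kappa^2\|Vh\|^2 .
\]
Suppose that $Q(h)<\infty$, and put
\[
H(x)=\lc^N_{f+iu\Psi}h(x)=\sum_{|w|=N}p_w(x)\,e^{iu\Psi^N(wx)}h(wx).
\]
For $x'\in C(x)$ we have $|h(wx)-h(wx')|\le\kappa D(x,x')\,Vh(wx)$. With \eqref{weights} this gives $VH\le K\lc_f^N(|h|+\kappa Vh)$, and therefore
\begin{equation}\label{LY}
\|VH\|^2\le KQ(h).
\end{equation}

To estimate $\|H\|$, choose $x$ at random with law $\mu$. Given $x$, choose independently a point $x'$ with law $\mu(\,\cdot\mid C(x))$, and two words $a,b$ of length $N$, each with law $w\mapsto p_w(x)$.

\begin{lem}
There are constants $q$ and $c>0$ such that, for all $N\ge q$ and all $x$,
\[
\E\Bigl(\bigl|e^{iu\Delta^\Psi_{a,b}(x,x')}-1\bigr|^2\Bigm|x\Bigr)\ge c .
\]
\end{lem}

\begin{proof}
Corollary 1 and \eqref{atoms} give $x^*\in C(x)$ and pasts $a^*,b^*$ with $|\Delta^\Psi_{a^*,b^*}(x,x^*)|\ge c_1r$, for a constant $c_1>0$. Consider the event that $x'$ agrees with $x^*$ for $q$ letters beyond the word of $C(x)$, and that $a,b$ end with the same $q$ letters as $a^*,b^*$ respectively. By \eqref{gibbs}, its probability given $x$ is at least $K^{-q}e^{-2q\|f\|_\infty}$. On this event, additivity, Lemma 1(b) and \eqref{term} give
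\[
\bigl|\Delta^\Psi_{a,b}(x,x')-\Delta^\Psi_{a^*,b^*}(x,x^*)\bigr|\le K(\lambda_q+\theta^q)\,r .
\]
Fix $q$ so that the right side is at most $c_1r/2$. Then on this event $|u\Delta^\Psi_{a,b}(x,x')|$ lies in $[c_1/(2K_0),2]$, which is disjoint from $2\pi\mathbb Z$.
\end{proof}

\begin{lem}
There is $\lambda<1$, independent of $u$ and of $N\ge q$, such that $\|H\|^2\le\lambda Q(h)$.
\end{lem}

\begin{proof}
Let $g=|h-e^{-iu\Psi^N}H\circ\sigma^N|$. Since $H(x)$ is the mean of the numbers $e^{iu\Psi^N(wx)}h(wx)$ with weights $p_w(x)$, their variance is
\[
\sum_wp_w(x)\,g(wx)^2=\lc_f^N|h|^2(x)-|H(x)|^2 .
\]
Integrating, we get $\|g\|^2=\|h\|^2-\|H\|^2$.

For $w=a$ and $w=b$, comparison with $h(wx)$ and $h(wx')$ gives
\begin{align*}
\bigl|e^{-iu\,t^\Psi_w(x,x')}H(x)-H(x')\bigr|
&=\bigl|e^{-iu\Psi^N(wx)}H(x)-e^{-iu\Psi^N(wx')}H(x')\bigr|\\
&\le g(wx)+g(wx')+\kappa Vh(wx).
\end{align*}
Eliminating $H(x')$ between these two inequalities, we obtain
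\[
\bigl|e^{iu\Delta^\Psi_{a,b}(x,x')}-1\bigr|\,|H(x)|
\le\sum_{w=a,b}\bigl(g(wx)+g(wx')+\kappa Vh(wx)\bigr).
\]
Now square and take expectations. The points $ax$ and $bx$ have law $\mu$, because $\lc_f^*\mu=\mu$. The point $x'$ also has law $\mu$, so by \eqref{weights} the laws of $ax'$ and $bx'$ are at most $K\mu$. Using Lemma 3 on the left, we find
\[
c\|H\|^2\le K\bigl(\|g\|^2+\kappa^2\|Vh\|^2\bigr)=K\bigl(Q(h)-\|H\|^2\bigr).
\]
Take $\lambda=K/(K+c)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By Lemma 4 and \eqref{LY}, $Q(H)\le(\lambda+K\kappa^2)Q(h)$. Fix $N$ so large that $\lambda'=\lambda+K\kappa^2<1$. Since $Q(1)=1$, the function $h=\lc^{jN}_{f+iu\Psi}1$ satisfies $Q(h)\le(\lambda')^j$.

For any $x'$ we have $|h(x')|\le|h(x)|+Vh(x)$ for all $x\in C(x')$. Squaring, averaging over these $x$ and using \eqref{atoms}, we get
\[
\|h\|_\infty^2\le K\kappa^{-2}|u|^{2B}(\lambda')^j .
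\]
This proves the theorem for $n=jN$. The other values of $n$ follow because $\lc_{f+iu\Psi}$ does not increase the supremum norm.
\end{proof}

\section{Two examples}

This section justifies Remarks (b) and (c) of Section 1.2.1. It is not used in the proofs above.

Let $\gamma_0,\gamma_1$ be orientation-preserving affine contractions of $\R$ or $\R^2$ which map a closed ball to disjoint subsets of its interior. Suppose that their attractor $Z$ lies in no proper affine subspace. Suspend the horseshoe $(\gamma_jx,y)\mapsto(x,(y+3j)/4)$ under a smooth roof which depends only on $x$ near the horseshoe. The stable holonomies are then smooth. The diameter of $B_T(z,\ep)$ lies between $c(\ep)L$ and $K\ep L$, where $L$ is the norm of the linear part of the composition of the $\gamma_j$ along the orbit segment. So $(R_1)$ and $(R_2)$ hold.

Small cylinders of the horseshoe, moved slightly along the flow, form a Markov family. Its return time differs from the roof by the coboundary of a function which is Lipschitz in $x$ on each rectangle. We take $F=0$ and $G=1$, so that $\Psi=\tau$.

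\medskip
\noindent\textbf{Example 1: $\rho$ cannot be independent of $p$.}
Let $\gamma_jx=(x+3j)/4$ on $\R$, with roof $1+x^2$. Then $\II_0=[1,2]$. A word $a^{(j)}$ acts by $x\mapsto4^{-j}x+a^{(j)}(0)$, so \eqref{temporal} gives the temporal distance
\[
2(x-x')\sum_{j\ge1}4^{-j}\bigl(b^{(j)}(0)-a^{(j)}(0)\bigr).
\]
The sum is nonzero when $a$ and $b$ differ in exactly one letter. Hence (LNIC) holds. Since the temporal distance takes arbitrarily small nonzero values, the flow is mixing and $\Psi$ is non-lattice.

Take any $\alpha_0>0$, and put $\delta_n=e^{-\alpha_0n}$ and $l=\lceil\alpha_0n/\log4\rceil$. If $\Psi^n/n<1+2\ep$ and $n$ is large, at most $4\ep n$ of the first $n$ digits equal $1$. For small $\ep$ there are at most $e^{\alpha_0n/4}$ such words. The rectangle and the first $n+l$ digits determine $\Psi^n$ to within $O(\delta_n)$. So the values $p\in(1,1+\ep)$ for which the set in \eqref{main} is nonempty have Lebesgue measure
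\[
O\bigl(e^{\alpha_0n/4}\,2^l\delta_n\bigr)=O\bigl(e^{-\alpha_0n/4}\bigr).
\]
By the Borel--Cantelli lemma, for almost every $p\in(1,1+\ep)$ that set is empty for all large $n$. Thus no $\alpha_0>0$ works for all $p\in\Int\II_0$.

\medskip
\noindent\textbf{Example 2: the radii in (LNIC) must be independent.}
On $\R^2$, with $\lambda>0$ small, let
\[
\gamma_0(x_1,x_2)=\lambda(-x_2,x_1),\qquad
\gamma_1(x_1,x_2)=(1,0)+\lambda(x_1+x_2,\lambda x_2).
\]
Let the roof be constant on each of the four cylinders of length two, with rationally independent values. The flow is mixing and $\Psi$ is non-lattice. However, $\Psi^n$ takes only $O(n^3)$ values. By the Borel--Cantelli lemma, \eqref{main} fails for $\delta_n=n^{-5}$ and almost every $p$.

Every chord of $Z$ is within $10^\circ$ of a coordinate axis. Indeed, this is true of the chords from $\gamma_0Z$ to $\gamma_1Z$, and both maps preserve the property. Moreover $\gamma_1$ makes such chords nearly horizontal. So the chords of the relatively open set $Z_j=\gamma_0^j\gamma_1Z$ are within $10^\circ$ of the horizontal axis for even $j$, and of the vertical axis for odd $j$. Since $Z_{j+2}=-\lambda^2Z_j$ and $Z_j$ spans $\R^2$, every closed disc containing $0$ meets some $Z_j$ of each parity.

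Choose the metric so that the sets $W^u_\ep$ in the section are Euclidean discs. Let $z_0$ be the origin and $\theta_0=\cos30^\circ$. Given $\hat z\in\Lambda\cap W^u_\ep(z_0)$ and a unit vector $\eta$, choose an axis making an angle of at least $45^\circ$ with $\eta$. Take $\tilde z\in W^u_\ep(\hat z)$ in a set $Z_j$ of the corresponding parity. Near $\tilde z$ no chord lies in the cone about $\eta$, so the inequality in (LNIC) holds vacuously. Thus the condition with a single radius is satisfied, while the conclusion of Theorem 1 fails.

\end{document}
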